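\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\p{\partial}
\def\t{{\bf t}}
\def\n{{\bf n}}
\def\e{\varepsilon}
\def\CC{{\cal C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Weak dispersionless limit of the multicomponent DKP hierarchy and curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless limit of the multicomponent DKP hierarchy is known to be governed by an elliptic curve when $\tau=\exp(F/\hbar^2)$ with regular $F$. We drop this ansatz and assume only that $\hbar^2\log|\tau|$ has a limit $\Phi$ at complex times, so that $\tau$ may vanish and oscillate. At a point where $\Phi$ is twice differentiable and its Levi form has finite rank, we prove that all second derivatives of $\Phi$ are given by a single equation. It involves the odd Green function of a uniquely determined smooth curve with an involution, and the rank equals the dimension of the Prym variety. Curves of every genus occur. The elliptic equation belongs to the case of rank zero, which is already forced by harmonicity of $\Phi$ in the first two times of each component.
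\end{abstract}

\tableofcontents

\section{Introduction}

The free fermion formalism of the Kyoto school \cite{JM83} encodes a solution of an integrable hierarchy in its tau-function. If the fermionic charge is not required to be conserved, one obtains the DKP hierarchy, or Pfaff lattice \cite{JM83,HO,ASM}. Its $N$-component version \cite{KL98,SZ24} has $N$ discrete times $n_\alpha$ and $N$ infinite sets of continuous times $t_{\alpha,k}$. Following \cite{TT95}, the dispersionless limit is usually defined by the ansatz
\begin{equation}\label{ansatz}
\tau(\t_0/\hbar,\t/\hbar)=\exp\bigl(\hbar^{-2}F(\t_0,\t;\hbar)\bigr),
\end{equation}
with $F$ regular at $\hbar=0$. Savchenko and Zabrodin \cite{SZ24} showed that the limiting equations then take the form
\begin{equation}\label{ell}
\epsilon_{\beta\alpha}(a^{-1}-b^{-1})^{\delta_{\alpha\beta}}e^{\nabla_\alpha(a)\nabla_\beta(b)F}
=\frac{\theta_1(u_\alpha(a)-u_\beta(b))}{\theta_4(u_\alpha(a)-u_\beta(b))}.
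\end{equation}
Here $\epsilon_{\beta\alpha}$ is a sign, $\nabla_\alpha(a)=\p_{t_{\alpha,0}}+D_\alpha(a)$ and $D_\alpha(a)=\sum_{k\ge1}\frac{a^{-k}}{k}\p_{t_{\alpha,k}}$. For $N=1$ the elliptic curve was found by Takasaki \cite{T07,T09} and uniformized in \cite{AZ14}. More recently, (\ref{ell}) was extended to the Pfaff-Toda and large BKP hierarchies \cite{SZ25,SZ26}, proved equivalent to the whole dispersionless hierarchy \cite{SZ26}, and related to the Yang-Baxter equation \cite{Z26}. All these results rest on an ansatz of the type (\ref{ansatz}), and in all of them the curve has genus at most one.

The ansatz excludes zeros of the tau-function, and with them all oscillating solutions. Our aim is to find what replaces (\ref{ell}) when one only knows that $\hbar^2\log|\tau|$ tends to a real function $\Phi$, in the weak sense of section 3.1. The function $\Phi$ need not be the real part of a holomorphic function. The obstruction is its Levi form
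\begin{equation}\label{levi}
{\cal L}=\Bigl(\frac{\p^2\Phi}{\p t_{\alpha,k}\,\p\bar t_{\beta,l}}\Bigr)_{k,l\ge1}.
\end{equation}
We prove (Theorem \ref{th1}) that ${\cal L}$ has finite rank if and only if
\begin{equation}\label{main}
\delta_{\alpha\beta}\log|a^{-1}-b^{-1}|+\hat\nabla_\alpha(a)\hat\nabla_\beta(b)\Phi=G\bigl(P_\alpha(a),P_\beta(b)\bigr).
\end{equation}
Here $\hat\nabla_\alpha(a)=\p_{t_{\alpha,0}}+D_\alpha(a)+\overline{D_\alpha(a)}$, and $G$ is the odd Green function of a smooth compact curve with an involution. The rank equals the dimension of the Prym variety. Conversely, every curve of the class that arises here does occur (Theorem \ref{th2}). For an elliptic curve with a half-period shift, (\ref{main}) is the logarithm of the modulus of (\ref{ell}).

That curves of higher genus should appear is suggested by earlier work. Prym theta-functions give solutions of the Pfaff lattice \cite{ASM}. Whitham theory \cite{FFM,K88} describes slow modulations of algebro-geometric solutions, and sums over filling fractions produce theta-functions in matrix models \cite{BDE,E08}. Lax and Levermore \cite{LL} obtained weak limits of KdV from the logarithm of an explicit multisoliton tau-function. In these works the curve, or a special family of solutions, is given in advance. Here the tau-functions are arbitrary, and the existence and smoothness of the curve are conclusions.

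The proof borrows two ideas. One is to recover a curve from the algebra stabilizing a point of the Grassmannian \cite{M84,SW}. The other comes from the inverse boundary problem for surfaces, where the Dirichlet-to-Neumann map is studied through boundary values of holomorphic functions \cite{B03,BK}, including exponentials of multivalued ones \cite{Kor}. In our setting the algebra stabilizes the points of the Grassmannian only approximately and on average. Lemma \ref{l1} shows that this is enough.

The paper is organized as follows. In section 2 we recall the hierarchy and relate the norm of a fermionic state to projection operators. In section 3 we define the weak limit, construct the curve and derive (\ref{main}). Section 4 lists what remains open. Three appendices contain the proofs of two technical lemmas and of Theorem \ref{th2}.

\section{Multicomponent DKP hierarchy}

\subsection{Fermions and the tau-function}

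We use the fermions of \cite{SZ24}, with $[\psi^{(\alpha)}_j,\psi^{*(\beta)}_k]_+=\delta_{\alpha\beta}\delta_{jk}$. The annihilation operators are $\psi_j^{(\alpha)}$ with $j<0$ and $\psi_j^{*(\alpha)}$ with $j\ge0$. The fields and currents are
$$
\psi^{(\alpha)}(z)=\sum_j\psi^{(\alpha)}_jz^j,\qquad
\psi^{*(\alpha)}(z)=\sum_j\psi^{*(\alpha)}_jz^{-j},\qquad
J_k^{(\alpha)}=\sum_j:\!\psi^{(\alpha)}_j\psi^{*(\alpha)}_{j+k}\!:.
$$
A vector $|g\rangle$ of the completed Fock space is identified with the family of power series
$$
\tau(y)=\langle\n|\exp\Bigl(\sum_\alpha\sum_{k\ge1}t_{\alpha,k}J_k^{(\alpha)}\Bigr)|g\rangle,\qquad y=(\n,\t),\quad \n\in\mathbb Z^N.
$$
As in \cite{SZ26}, $\n$ is the charge itself, so $\tau(\n,\t)$ of \cite{SZ24} is our $\tau(2\n,\t)$.

Put $\xi(\t_\alpha,z)=\sum_{k\ge1}t_{\alpha,k}z^k$ and $\epsilon_\alpha(\n)=(-1)^{n_{\alpha+1}+\dots+n_N}$. Let $v_\alpha(z)=({\bf e}_\alpha,[z^{-1}]_\alpha)$ be the Miwa shift, whose only non-zero entries are $n_\alpha=1$ and $t_{\alpha,k}=z^{-k}/k$. The bosonization rules \cite{SZ24} read
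\begin{equation}\label{bos}
\begin{aligned}
(\psi^{(\alpha)}(z)\tau)(y)&=\epsilon_\alpha(\n)z^{n_\alpha-1}e^{\xi(\t_\alpha,z)}\tau(y-v_\alpha(z)),\\
(\psi^{*(\alpha)}(z)\tau)(y)&=\epsilon_\alpha(\n)z^{-n_\alpha}e^{-\xi(\t_\alpha,z)}\tau(y+v_\alpha(z)).
\end{aligned}
\end{equation}
The DKP hierarchy is the bilinear identity
\begin{equation}\label{bil}
\sum_{\gamma,j}\bigl(\psi_j^{(\gamma)}\otimes\psi_j^{*(\gamma)}+\psi_j^{*(\gamma)}\otimes\psi_j^{(\gamma)}\bigr)|g\rangle\otimes|g\rangle=0.
\end{equation}
Equivalently, as a formal series in $\t-\t'$,
\begin{equation}\label{hir}
\sum_\gamma\epsilon_\gamma(\n-\n')\oint\frac{dz}{z^2}\,z^{n_\gamma-n'_\gamma}e^{\xi(\t_\gamma-\t'_\gamma,z)}
\tau(y-v_\gamma(z))\tau(y'+v_\gamma(z))+(y\leftrightarrow y')=0 .
\end{equation}
This equation is preserved by shifts of $y$ and by multiplication of $\tau$ by the exponential of a linear function.

If $\tau(0)=1$, then
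\begin{equation}\label{wick}
|g\rangle=e^{\Omega}|{\bf 0}\rangle,
\end{equation}
where $\Omega$ is a formal quadratic form in the creation operators. To see this, apply $\langle{\bf 0}|a\otimes1$ to (\ref{bil}), where $a$ is an annihilation operator. This gives $(a+\sum_b\langle{\bf 0}|ab|g\rangle b^*)|g\rangle=0$, where $b$ runs over the annihilation operators and $b^*$ is conjugate to $b$. These equations determine $|g\rangle$ by induction on the number of particles, and they have a solution of the form (\ref{wick}).

\subsection{Norms}

For $R>1$ and $x=(\t_0,\t)$, with $\t_0\in\mathbb R^N$ and complex $\t$, put
$$
|x|_R^2=|\t_0|^2\log R+\sum_\alpha\sum_{k\ge1}kR^{2k}|t_{\alpha,k}|^2 .
$$
Let $L_0=\sum_{\alpha,j}(j+\frac12):\!\psi_j^{(\alpha)}\psi_j^{*(\alpha)}\!:$ and $\|g\|_R=\|R^{-L_0}|g\rangle\|$. Under bosonization, $\|g\|_R^2$ becomes $\sum_{\n}R^{-|\n|^2}\int|\tau(\n,\t)|^2d\mu_R$. Here $\mu_R$ is the Gaussian probability measure with weight $\exp(-\sum kR^{2k}|t_{\alpha,k}|^2)$, and the integral is the limit of integrals over finitely many times. Hence, for $1<\rho<R$,
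\begin{equation}\label{sup}
\sup_y|\tau(y)|e^{-|y|_R^2/2}\le\|g\|_R\le K(\rho,R)\sup_y|\tau(y)|e^{-|y|_\rho^2/2},
\end{equation}
where $y$ runs over the vectors with $|y|_R<\infty$. The first inequality is the reproducing kernel estimate. The second follows by Gaussian integration, with $K^2=\sum_{\n}(\rho/R)^{|\n|^2}\prod_{k\ge1}(1-(\rho/R)^{2k})^{-N}$.

\subsection{The Grassmannian and the currents}

This subsection uses the standard description of the spin representation \cite{PS}. Take $2N$ copies of the $z$-plane, called sheets and labelled $(\alpha,\pm)$. Let $\iota$ exchange the sheets $(\alpha,+)$ and $(\alpha,-)$ and preserve $z$. A function $f$ is \emph{odd} if $\iota^*f=-f$. Let $\Gamma$ be the union of the $2N$ circles $z=Re^{i\theta}$, and $H=L^2(\Gamma,|dz|/2\pi)$.

We write $\Pi_W$ for the orthogonal projection onto $W\subset H$, and $\Pi_W^\perp=1-\Pi_W$. The projection onto non-negative powers of $z$ is $\Pi_+$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Let Gr be the set of closed subspaces $W$ such that $\Pi_W-\Pi_+$ is of trace class. Smooth non-vanishing functions on $\Gamma$ act on Gr by multiplication.

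Let $\chi$ be the linear map sending $z^m$ on the sheet $(\alpha,+)$ to $\psi^{(\alpha)}_{-m-1}$, and $z^m$ on the sheet $(\alpha,-)$ to $\psi^{*(\alpha)}_m$. Then
\begin{equation}\label{form}
[\chi(w),\chi(w')]_+=\frac1{2\pi i}\oint_\Gamma w\,\iota^*w'\,dz .
\end{equation}
If $\dagger$ is the adjoint for the norm $\|\cdot\|_R$, then $[\chi(w)^\dagger,\chi(w')]_+$ is the scalar product in $H$.

Suppose that $|g\rangle$ has the form (\ref{wick}) and that $\|g\|_\rho<\infty$ for some $\rho<R$. Its annihilator $W_g=\{w:\chi(w)|g\rangle=0\}$ is the graph of a trace class operator. It lies in Gr and is maximal isotropic for (\ref{form}).

Let $f$ be an odd real-analytic function on $\Gamma$, equal to $\sum_kf_{\alpha,k}z^k$ on the sheet $(\alpha,+)$. Put $J(f)=\sum f_{\alpha,k}J_k^{(\alpha)}$, ${\bf f}_0=(f_{\alpha,0})$ and $f_+=({\bf 0},(f_{\alpha,k})_{k\ge1})$. Then
\begin{equation}\label{act}
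(e^{J(f)}\tau)(y)=\exp\Bigl({\bf f}_0\cdot\n+\sum_\alpha\sum_{k\ge1}kf_{\alpha,-k}\bigl(t_{\alpha,k}+\tfrac12f_{\alpha,k}\bigr)\Bigr)\tau(y+f_+).
\end{equation}
By (\ref{sup}), this vector again has finite norm at some radius less than $R$. Since $[J(f),\chi(w)]=\chi(fw)$, its annihilator is $e^fW_g$.

Let ${\cal R}$ be the space of real-valued odd real-analytic functions on $\Gamma$, and put
$$
\Psi(u)=\log\|e^{J(u)}g\|_R,\qquad u\in{\cal R}.
$$
Unlike $\log|\tau|$, this function has no singularities. If $h\in{\cal R}$ and $\Pi$ is the projection onto $W=e^uW_g$, then
\begin{equation}\label{der}
\p_h\Psi(u)=\tfrac12\Tr h(\Pi-\Pi_+),\qquad \p_h^2\Psi(u)=\|\Pi^\perp h\Pi\|_2^2 .
\end{equation}
In particular, $\Psi$ is convex.

To prove (\ref{der}), note that $J(h)$ is symmetric and $[J(h),J(u)]$ is an imaginary number. So $\p_h\Psi(u)$ is the expectation value of $J(h)$ in the normalized state $e^{J(u)}|g\rangle$. This state is killed by $\chi(w)$ for $w\in W$ and by $\chi(w)^\dagger$ for $w\perp W$. In the orthonormal basis $w_i$ of monomials, $J(h)=\frac12\sum_i:\!\chi(hw_i)\chi(w_i)^\dagger\!:$, which gives the first formula. The second then follows from
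\begin{equation}\label{dPi}
\p_s\Pi_{e^{sh}W}\big|_{s=0}=\Pi^\perp h\Pi+\Pi h\Pi^\perp ,
\end{equation}
which holds for any smooth real $h$.

\subsection{Estimates for the projections}

Let $W\in{\rm Gr}$ and $\Pi=\Pi_W$. For smooth functions $f,h,U,c$ on $\Gamma$, with $|U|=1$ and $c$ non-vanishing, we have
\begin{align}
\|\Pi^\perp\bar f\Pi\|_2^2-\|\Pi^\perp f\Pi\|_2^2&=\frac1{2\pi i}\oint_\Gamma\bar f\,df,\label{i1}\\
\Tr h(U^{-1}\Pi U-\Pi)&=\frac1{2\pi i}\oint_\Gamma hU^{-1}dU,\label{i2}\\
\Tr(\Pi_W-\Pi_{cW})&=\frac1{2\pi i}\oint_\Gamma c^{-1}dc.\label{i3}
\end{align}
The left hand side of (\ref{i1}) is the Helton-Howe trace $\Tr[\Pi\bar f\Pi,\Pi f\Pi]$ \cite{HH}. Neither it nor the left hand side of (\ref{i2}) changes when a trace class operator is added to $\Pi$. For $\Pi=\Pi_+$ both are computed by Fourier expansion. By (\ref{dPi}), the trace in (\ref{i3}) does not change when $c$ is deformed to $c/|c|$, so (\ref{i3}) follows from (\ref{i2}).

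The next lemma will let us pass from a singular curve to its normalization. What matters is that the term $\sqrt{2d}$ does not depend on $\phi$.

\begin{lemma}\label{l1}
Let $c$ and $\phi$ be smooth non-vanishing functions on $\Gamma$ with total winding numbers $d\ge0$ and $0$. There is a constant $K=K(c,\phi)$ such that for every $W\in{\rm Gr}$ the operator $D=\Pi_{\phi W}-\Pi$ satisfies
\begin{equation}\label{D1}
\|D\|_2\le\sqrt{2d}+K\bigl(\|\Pi^\perp c\Pi\|_2+\|\Pi^\perp c\phi\Pi\|_2\bigr).
\end{equation}
Moreover, for smooth real $h$,
\begin{equation}\label{D2}
|\Tr hD|\le\|h\|_\infty\|D\|_2^2+\sqrt2\,\|\Pi^\perp h\Pi\|_2\|D\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta(W',W)=\|\Pi_W^\perp\Pi_{W'}\|_2$. Inserting $1=\Pi_{W'}+\Pi_{W'}^\perp$ gives
$$
\Delta(W'',W)\le\Delta(W'',W')+\Delta(W',W).
$$
For non-vanishing $f$ we have $\Pi^\perp\Pi_{fW}=\Pi^\perp f\Pi f^{-1}\Pi_{fW}$ and $\Pi_{fW}^\perp\Pi_{fW'}=\Pi_{fW}^\perp f\Pi^\perp\Pi_{W'}f^{-1}\Pi_{fW'}$. Hence
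\begin{equation}\label{D3}
\Delta(fW,W)\le\|f^{-1}\|_\infty\|\Pi^\perp f\Pi\|_2,\qquad
\Delta(fW',fW)\le\|f\|_\infty\|f^{-1}\|_\infty\Delta(W',W).
\end{equation}
The diagonal blocks of $\Pi_{W'}-\Pi$ are $\Pi^\perp\Pi_{W'}\Pi^\perp$ and $-\Pi\Pi_{W'}^\perp\Pi$, and their difference is $(\Pi_{W'}-\Pi)^2$. Therefore
$$
\Tr(\Pi_{W'}-\Pi)=\Delta(W',W)^2-\Delta(W,W')^2,\qquad
\|\Pi_{W'}-\Pi\|_2^2=\Delta(W',W)^2+\Delta(W,W')^2 .
$$
The last quantity is also the sum of the trace norms of the two diagonal blocks. Splitting $h$ into diagonal and off-diagonal blocks gives (\ref{D2}).

By (\ref{i3}), $\|D\|_2=\sqrt2\,\Delta(\phi W,W)$ and $\Delta(\phi W,c\phi W)^2=d+\Delta(c\phi W,\phi W)^2$. Thus
$$
\Delta(\phi W,W)\le\sqrt d+\Delta(c\phi W,\phi W)+\Delta(c\phi W,W),
$$
and (\ref{D3}) gives (\ref{D1}).
\end{proof}

\section{The weak dispersionless limit}

\subsection{Definition of the limit}

Fix $r>1$. Let $X$ be the real Hilbert space of vectors $x=(\t_0,\t)$ with $|x|_r<\infty$. Let $X_0$ be the subspace of vectors with finitely many non-zero entries, and let $B\subset X$ be an open ball. Consider a sequence $\tau_\hbar$, $\hbar\to0$, of solutions of (\ref{hir}). They are defined for all $\n$ and are holomorphic in $\t$ when $\hbar\t$ lies in the projection of $B$. Put
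$$
\Phi_\hbar(x)=\hbar^2\log|\tau_\hbar(x/\hbar)| .
$$
Such functions are always evaluated at points where the discrete argument of $\tau$ is an integer vector.

We call $\Phi:B\to\mathbb R$ a \emph{weak dispersionless limit} if
\begin{itemize}
\item[(i)] $\Phi_\hbar\le\Phi+o(1)$ uniformly in $B$;
\item[(ii)] for every $x\in B\cap X_0$ there are $x_\hbar\in X_0$ such that $|x_\hbar-x|_R\to0$ for all $R$ and $\Phi_\hbar(x_\hbar)\to\Phi(x)$.
\end{itemize}
No derivatives are required to converge, and the zeros of the tau-functions may become dense in $B$.

From now on we fix $x^0\in B\cap X_0$ at which $\Phi$ is twice differentiable, in the sense that
\begin{equation}\label{taylor}
\Phi(x^0+x)=\Phi(x^0)+\ell(x)+\tfrac12q(x,x)+o(|x|_r^2)
\end{equation}
with a bounded linear form $\ell$ and a bounded symmetric bilinear form $q$. The second term in (\ref{main}) is then $q(v_\alpha(a),v_\beta(b))$.

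If $|x|_{R'}<\infty$, define an odd harmonic function in the annuli $r<|z|<R'$ by
\begin{equation}\label{S}
S_x(z)=\pm\bigl[t_{\alpha,0}\log|z|+\re\xi(\t_\alpha,z)-q(x,v_\alpha(z))\bigr]\quad\text{on the sheet }(\alpha,\pm).
\end{equation}
We identify $\t$ with $({\bf 0},\t)$. A vector $\t\in X_0$ is a null vector of the Levi form (\ref{levi}) if and only if $q(i\t,{\bf s})=q(\t,i{\bf s})$ for all ${\bf s}$. This says that $q(\t,{\bf s})-iq(i\t,{\bf s})$ is complex-linear in ${\bf s}$. Thus $\t$ is a null vector if and only if
\begin{equation}\label{ft}
f_\t=S_\t-iS_{i\t}=\pm\bigl[\xi(\t_\alpha,z)+O(1)\bigr]
\end{equation}
is holomorphic in $z$.

\subsection{The limit of the norm}

Take $x^0_\hbar\to x^0$ as in (ii). Shift the argument of $\tau_\hbar$ by $x^0_\hbar/\hbar$, and multiply by the exponential of a linear function so as to remove $\ell$ and make $\tau_\hbar(0)=1$. Then, uniformly in a ball $|x|_r\le\delta$,
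\begin{equation}\label{loc}
\Phi_\hbar(x)\le\tfrac12q(x,x)+o(|x|_r^2)+o(1),
\end{equation}
where the last term tends to zero with $\hbar$. Condition (ii) now holds for $\Phi(x^0+x)-\Phi(x^0)-\ell(x)$. Let $|g\rangle=|g_\hbar\rangle$ be the vector defined by the Taylor series of $\tau_\hbar$ at $\t=0$. The following lemma is proved in Appendix A.

\begin{lemma}\label{l2}
There are $R_0\ge r$ and $K$ such that $\|g_\hbar\|_{R_0}\le e^{K/\hbar^2}$ for small $\hbar$.
\end{lemma}

By (\ref{sup}), $\Phi_\hbar$ extends to all $x$ with $|x|_{R_0}<\infty$, and $\Phi_\hbar(x)\le K+\frac12|x|_{R_0}^2$. Together with (\ref{loc}), this gives $\Phi_\hbar(x)\le A|x|_{R_0}^2+o(1)$ everywhere, for some constant $A$.

We now magnify a neighborhood of the origin. For $s=s(\hbar)$ put
$$
\e=\hbar/s,\qquad \Phi^\e(x)=\e^2\log|\tau_\hbar(x/\e)|=s^{-2}\Phi_\hbar(sx).
$$
If $s\to0$ slowly enough, then $\e\to0$ and the following hold:
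\begin{itemize}
\item[(A)] $\Phi^\e(x)\le1+A|x|_{R_0}^2$ for all $x$;
\item[(B)] $\Phi^\e(x)\le\frac12q(x,x)+o(1)$, uniformly for bounded $|x|_{R_0}$;
\item[(C)] every $x\in X_0$ with rational coordinates is the limit, in all the norms $|\cdot|_R$, of points $x_\e\in X_0$ with $\Phi^\e(x_\e)\to\frac12q(x,x)$.
\end{itemize}
Here (C) follows from (ii) and (\ref{taylor}) by a diagonal argument, since only countably many $x$ are involved.

The function $\zeta\mapsto\Phi^\e(\zeta\t)$ is subharmonic and vanishes at $\zeta=0$. By (B), the mean of $q(\zeta\t,\zeta\t)$ over $|\zeta|=1$ is therefore non-negative. This says that
\begin{equation}\label{pos}
{\cal L}\ge0 .
\end{equation}

Let $\Psi$ be the function of section 2.3 for the vector $|g_\hbar\rangle$, and put $\p_\nu=|z|\,\p/\p|z|$. The next lemma, proved in Appendix B, computes the limit of $\Psi$ as a Legendre transform.

\begin{lemma}\label{l3}
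For every sufficiently large $R$ there is a symmetric bilinear form $V$ on ${\cal R}$ such that $\e^2\Psi(h/\e)\to\frac12V(h,h)$ for all $h\in{\cal R}$. If $|x|_{R'}<\infty$ for some $R'>R$, then
\begin{equation}\label{V}
V(S_x|_\Gamma,h')=\frac1{4\pi}\int_\Gamma h'\,\p_\nu S_x\,d\theta\qquad\text{for all }h'\in{\cal R}.
\end{equation}
\end{lemma}

Let $Y\subset{\cal R}$ be a finite-dimensional subspace, and fix a smooth compactly supported probability density on $Y$. For a quantity depending on $W=e^{u/\e}W_g$ and $\Pi=\Pi_W$, we write ${\sf E}$ for its average over $u\in Y$. The functions $\e^2\Psi(u/\e)$ are convex, so they converge locally uniformly on $Y$. By (\ref{der}), for $h,h'\in Y$,
\begin{equation}\label{av}
{\sf E}\,\|\Pi^\perp h\Pi\|_2^2\to V(h,h),\qquad
\tfrac12{\sf E}\Tr h'(\Pi_{e^hW}-\Pi)\to V(h,h').
\end{equation}
Indeed, the first quantity averaged is $\p_h^2[\e^2\Psi(u/\e)]$. The second is the difference quotient of $\p_{h'}[\e^2\Psi(u/\e)]$ with step $\e$ in the direction $h$. In both cases the derivatives and the difference can be moved onto the density.

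\subsection{The algebra generated by null vectors}

In sections 3.3--3.5 we assume the following condition.
\begin{itemize}
\item[$(*)$] For every $\alpha$, the Levi form has two null vectors supported in the component $\alpha$ whose polynomials $\xi(\t_\alpha,z)$ have consecutive degrees $k_\alpha\ge1$ and $k_\alpha+1$.
\end{itemize}
It holds when ${\cal L}$ has finite rank, because a subspace of finite codimension in $z\mathbb C[z]$ contains polynomials of all but finitely many degrees. Denote the corresponding functions (\ref{ft}) by $f_\alpha$ and $\tilde f_\alpha$. Let ${\cal A}$ be the unital $\mathbb C$-algebra that they generate. Its elements are holomorphic for $|z|>r$ on the $2N$ sheets and meromorphic at their infinite points $\infty_\alpha^\pm$.

Let $\sigma_\alpha$ equal $\pm1$ on the sheets $(\alpha,\pm)$ and $0$ on the others. We always choose $Y$ to contain $\sigma_\alpha$, $\sigma_\alpha\cos\theta$, $\sigma_\alpha\sin\theta$ and the real and imaginary parts of $f_\alpha,\tilde f_\alpha$. On smooth functions on $\Gamma$, odd or not, define the seminorm
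$$
\|f\|_*=\limsup_{\hbar\to0}\bigl({\sf E}\,\|\Pi^\perp f\Pi\|_2^2\bigr)^{1/2}.
$$

\begin{lemma}\label{l4}
We have $\|f\|_*\le K\|f\|_{C^2(\Gamma)}$, and $\|f\|_*=0$ for $f\in{\cal A}$. An element of ${\cal A}$ without poles is constant on each sheet.
\end{lemma}

\begin{proof}
Inserting $1=\Pi+\Pi^\perp$ gives
\begin{equation}\label{leib}
\|\Pi^\perp ff'\Pi\|_2\le\|f\|_\infty\|\Pi^\perp f'\Pi\|_2+\|f'\|_\infty\|\Pi^\perp f\Pi\|_2 .
\end{equation}
The function equal to $e^{ik\theta}$ on one sheet and to $0$ on the others is, up to sign, a product of $\frac12(\sigma_\alpha^2\pm\sigma_\alpha)$ and $|k|$ factors $\sigma_\alpha e^{i\theta}$ or $\sigma_\alpha e^{-i\theta}$. Summing the Fourier series of $f$, we get
$$
\|\Pi^\perp f\Pi\|_2\le K'\|f\|_{C^2}\sum_h\|\Pi^\perp h\Pi\|_2,
$$
where $h$ runs over $\sigma_\alpha$, $\sigma_\alpha\cos\theta$, $\sigma_\alpha\sin\theta$. The first claim follows from (\ref{av}).

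Let $f=h+ih'$ be one of the generators, so that $h=S_\t$ and $h'=S_{-i\t}$. The Cauchy-Riemann equations and (\ref{V}) give
$$
\frac1{2\pi i}\oint_\Gamma\bar f\,df=\frac1{2\pi}\int_\Gamma(h\,\p_\nu h+h'\p_\nu h')\,d\theta=2V(h,h)+2V(h',h').
$$
By (\ref{i1}) and the parallelogram identity,
$$
\|\Pi^\perp f\Pi\|_2^2=\|\Pi^\perp h\Pi\|_2^2+\|\Pi^\perp h'\Pi\|_2^2-V(h,h)-V(h',h').
$$
The average of the right hand side tends to zero by (\ref{av}). So $\|f\|_*=0$, and (\ref{leib}) extends this to all of ${\cal A}$.

Now average (\ref{i1}) for any $f\in{\cal A}$. We obtain $\sum kR^{2k}|a_k|^2\ge0$, where the sum is over the Laurent coefficients $a_k$ of $f$ on all sheets. If $a_k=0$ for $k>0$, it follows that $a_k=0$ for $k<0$.
\end{proof}

\subsection{The dynamical curve}

By Lemma \ref{l4}, the elements of ${\cal A}$ with poles of order at most $m$ form a space of dimension at most $2N(m+1)$. Counting monomials shows that any two elements of ${\cal A}$ are algebraically dependent. The algebra is reduced, finitely generated and non-constant on every sheet. Hence ${\rm Spec}\,{\cal A}$ is an affine curve, whose irreducible components are the Zariski closures of the images of the sheets.

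Let $\CC^\circ$ be its normalization, ${\cal O}$ the algebra of regular functions on $\CC^\circ$, and $\CC$ the smooth completion of $\CC^\circ$. Then ${\cal O}/{\cal A}$ is finite-dimensional. The disk $r<|z|\le\infty$ of each sheet maps holomorphically to $\CC$, and its infinite point goes to $\CC\setminus\CC^\circ$. Since the generators are odd, $\iota$ acts on ${\cal A}$ and hence on $\CC$.

The monomial $f_\alpha^i\tilde f_\alpha^j$ has poles only at $\infty_\alpha^\pm$. Up to a common factor, its leading terms there are $(\pm1)^{i+j}z^m$, where $m=ik_\alpha+j(k_\alpha+1)$. Every large $m$ has such representations with both parities of $i+j$, as the change $(i,j)\to(i+k_\alpha+1,j-k_\alpha)$ shows. So the polar parts of elements of ${\cal A}$ have finite codimension among all polar parts.

In particular, for each sheet ${\cal A}$ contains functions with a pole of any large order on that sheet and no other poles. Therefore the images of the $2N$ points $\infty_\alpha^\pm$ are distinct, and $z^{-1}$ is a local parameter on $\CC$ at each of them. There are no other points in $\CC\setminus\CC^\circ$. Otherwise the functions with a pole only at such a point would give an infinite-dimensional subspace of ${\cal A}$ without poles on the sheets, contrary to Lemma \ref{l4}.

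The element $\sum_\alpha f_\alpha$ is non-constant on each component of $\CC$. Some non-zero polynomial $c$ in this element annihilates the finite-dimensional space ${\cal O}/{\cal A}$, that is,
\begin{equation}\label{cond}
c\,{\cal O}\subset{\cal A}.
\end{equation}
Let $d$ be the number of zeros of $c$, counted with multiplicity.

None of these objects depends on $R$. We may therefore increase $R$ so that the disks $|z|\ge R/2$ are embedded in $\CC$, are disjoint and contain no zeros of $c$. Let $\Sigma$ be the complement in $\CC$ of the disks $|z|>R$. It is a compact bordered surface with $\p\Sigma=\Gamma$, and $c$ has winding number $d$ on $\Gamma$.

We need two classical facts.
\begin{itemize}
\item \emph{Runge's theorem} \cite{Roy}. A function holomorphic near a proper compact subset of a compact connected Riemann surface is a uniform limit on that subset of meromorphic functions. Their poles can be placed in any set that meets every component of the complement.
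\item \emph{The Behnke-Stein theorem} \cite[\S28]{For}. On an open Riemann surface there is a holomorphic 1-form with any prescribed periods.
\end{itemize}
Apply the first to a surface slightly larger than $\Sigma$. It shows that a function $\phi$ holomorphic near $\Sigma$ is a limit in $C^2(\Gamma)$ of elements of ${\cal O}$. By (\ref{cond}) and Lemma \ref{l4},
\begin{equation}\label{null}
\|c\phi\|_*=0\qquad\text{for every $\phi$ holomorphic near $\Sigma$.}
\end{equation}
Apply the second to purely imaginary periods, and take the odd part of the real part of the integral. It shows that every class in the odd subspace $H^1(\Sigma,\mathbb R)^-$ equals $[*dS]$ for an odd harmonic function $S$ on $\CC^\circ$.

\subsection{The Green function}

For $h\in{\cal R}$, let $\hat h$ be its harmonic extension to $\Sigma$. It is odd and continues across $\Gamma$. We now identify $V$ with the Dirichlet form of $\Sigma$,
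$$
{\cal D}(h,h')=\frac1{4\pi}\int_\Gamma h'\,\p_\nu\hat h\,d\theta .
$$

\begin{lemma}\label{l5}
$V={\cal D}$.
\end{lemma}

\begin{proof}
The map $h\mapsto[*d\hat h]$ sends ${\cal R}$ onto $H^1(\Sigma,\mathbb R)^-$, which is spanned by integer classes. So the functions $h$ for which all periods of $*d\hat h$ lie in $2\pi\mathbb Z$ span ${\cal R}$. Fix such an $h$ and any $h'\in{\cal R}$, and include both in $Y$.

Let $\hat h^*$ be the harmonic conjugate of $\hat h$. The function $\phi=e^{\hat h+i\hat h^*}$ is single-valued, holomorphic and non-vanishing near $\Sigma$. Its total winding number on $\Gamma$ is therefore zero. On $\Gamma$ we have $e^h=U^{-1}\phi$ with $U=e^{i\hat h^*}$, so $\Pi_{e^hW}=U^{-1}\Pi_{\phi W}U$. By (\ref{i2}),
$$
\tfrac12\Tr h'(\Pi_{e^hW}-\Pi)={\cal D}(h,h')+\tfrac12\Tr h'D,\qquad D=\Pi_{\phi W}-\Pi .
$$
From (\ref{D1}) and (\ref{null}) we get $\limsup{\sf E}\|D\|_2^2\le2d$. Now average the last identity, and use (\ref{av}), (\ref{D2}) and the Cauchy-Schwarz inequality. The result is
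$$
|V(h,h')-{\cal D}(h,h')|\le d\,\|h'\|_\infty+\sqrt{d\,V(h',h')}.
$$
The right hand side does not depend on $h$. Replacing $h$ by $mh$ and letting the integer $m$ tend to infinity, we conclude that the left hand side is zero.
\end{proof}

Take $x=v_\beta(b)$ with $R<|b|\le\infty$. On the sheets $(\alpha,\pm)$,
\begin{equation}\label{Sv}
-S_x(z)=\pm\bigl[\delta_{\alpha\beta}\log|z^{-1}-b^{-1}|+q(v_\alpha(z),v_\beta(b))\bigr].
\end{equation}
This expression is harmonic in the disks $r<|z|\le\infty$, apart from logarithmic singularities at $z=b$ on the sheets $(\beta,\pm)$. Let $h=S_x|_\Gamma$. By (\ref{V}) and Lemma \ref{l5}, the odd functions $\p_\nu S_x$ and $\p_\nu\hat h$ coincide on $\Gamma$. Thus $S_x$ and $\hat h$ have the same Cauchy data. Hence (\ref{Sv}) continues to an odd function on $\CC$ that is harmonic away from these two singularities.

A harmonic function on a compact connected surface cannot have exactly one logarithmic singularity. So $\infty_\beta^+$ and $\infty_\beta^-$ lie on the same component. We are led to the following notion.

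An \emph{admissible curve} consists of:
\begin{itemize}
\item a smooth compact curve $\CC$, not necessarily connected, with a holomorphic involution $\iota$ preserving each component;
\item $2N$ distinct points $\infty_\alpha^+$ and $\infty_\alpha^-=\iota\infty_\alpha^+$, with at least one pair on each component;
\item local parameters $z^{-1}$ at these points such that $z\circ\iota=z$.
\end{itemize}
The dimension of its Prym variety is the number of independent odd holomorphic differentials. We write $P_\alpha(a)$ for the point near $\infty_\alpha^+$ with $z=a$.

For $Q\ne\iota Q$, the \emph{odd Green function} $G(P,Q)$ is the odd function of $P$ that is harmonic away from $Q,\iota Q$ and equals $\log|\zeta(P)-\zeta(Q)|+O(1)$ in a local coordinate $\zeta$ near $Q$. It is unique, because an odd locally constant function on $\CC$ vanishes. It is zero if $P$ and $Q$ lie on different components. On a component with prime form $E$, normalized holomorphic differentials $\vec\omega$ and period matrix $T$,
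\begin{equation}\label{prime}
G(P,Q)=\frac12\log\left|\frac{E(P,Q)E(\iota P,\iota Q)}{E(P,\iota Q)E(\iota P,Q)}\right|
+\pi\im\!\int_{\iota P}^P\!\vec\omega\cdot(\im T)^{-1}\im\!\int_{\iota Q}^Q\!\vec\omega .
\end{equation}
We have shown that the curve of section 3.4 is admissible and that (\ref{Sv}) equals $G(\cdot,P_\beta(b))$. This is equation (\ref{main}).

\subsection{The main equation and its corollaries}

We can now state the main result.

\begin{theorem}\label{th1}
Let $\Phi$ be a weak dispersionless limit of tau-functions of the $N$-component DKP hierarchy, twice differentiable at $x^0\in B\cap X_0$. The following conditions at $x^0$ are equivalent:
\begin{itemize}
\item[\rm(a)] the Levi form ${\cal L}$ has finite rank;
\item[\rm(b)] condition $(*)$ of section 3.3 holds;
\item[\rm(c)] there is an admissible curve such that {\rm(\ref{main})} holds for all $\alpha,\beta$ and all $a,b$ near $\infty$.
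\end{itemize}
The curve is unique up to isomorphism, and ${\rm rank}\,{\cal L}=\dim{\rm Prym}(\CC,\iota)$.
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) were proved above. Assume (c). Expanding $S_{v_\beta(b)}=-G(\cdot,P_\beta(b))$ in $b^{-1}$ and $\bar b^{-1}$ shows that $S_x$, for $x\in X_0$, continues to an odd harmonic function on $\CC^\circ=\CC\setminus\{\infty_\alpha^\pm\}$. It is the only such function with its singular parts.

By (\ref{ft}), $\t$ is therefore a null vector if and only if there is an odd meromorphic function on $\CC$ whose polar parts are exactly $\pm\xi(\t_\alpha,z)$. Polar parts belong to a meromorphic function if and only if their residue pairing with every holomorphic differential $\omega$ vanishes. The function can then be replaced by its odd part. For even $\omega$ the condition is automatic. For odd $\omega$ it reads
$$
\sum_\alpha{\rm res}_{\infty_\alpha^+}\,\xi(\t_\alpha,z)\,\omega=0,
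$$
and this is non-trivial whenever $\omega\ne0$. So the null vectors have codimension $\dim{\rm Prym}(\CC,\iota)$. This proves (a) and the formula for the rank.

Finally, the count of polar parts in section 3.4 shows that ${\cal A}$ has finite codimension in the algebra of regular functions on $\CC^\circ$. Thus $\CC^\circ$ is the normalization of ${\rm Spec}\,{\cal A}$, which is constructed from $q$ alone. This proves uniqueness.
\end{proof}

The class of curves in Theorem \ref{th1} cannot be reduced. The following converse is proved in Appendix C.

\begin{theorem}\label{th2}
For every admissible curve there is a tau-function, independent of $\hbar$, with a quadratic weak dispersionless limit that satisfies {\rm(\ref{main})} for this curve.
\end{theorem}

In particular, every finite rank occurs for every $N$: rank $m$ is obtained from a connected unramified double cover of a curve of genus $m+1$. The two theorems give a complete list of the Hessians of finite Levi rank.

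Condition (a) covers the usual multi-phase asymptotics. Suppose that $\Phi(x)=\max_{\nu\in\mathbb R^m}\re Z(x,\nu)$, where $Z$ is smooth, holomorphic in $\t$, and the maximum is non-degenerate. This is the form produced by a sum over $m$ filling fractions. Then ${\cal L}$ vanishes on the kernel of the $m$ complex-linear forms $\p_{\nu_j}\p_\t Z$, so its rank is at most $m$.

We next describe exactly when the elliptic equation survives.

\begin{corollary}\label{c1}
Let $\Phi$ and $x^0$ be as in Theorem \ref{th1}, with no assumption on the rank. Suppose that $\p_{t_{\alpha,k}}\p_{\bar t_{\alpha,k}}\Phi(x^0)=0$ for $k=1,2$ and all $\alpha$. Then ${\cal L}=0$, equation {\rm(\ref{main})} holds, and each component of $\CC$ is of one of two types:
\begin{align*}
&\mathbb C/(\mathbb Z+T\mathbb Z),&&\iota u=u+T/2,&&G(u,u')=\log\Bigl|\frac{\theta_1(u-u'|T)}{\theta_4(u-u'|T)}\Bigr|;\\
&\mathbb{CP}^1,&&\iota p=-p,&&G(p,p')=\log\Bigl|\frac{p-p'}{p+p'}\Bigr|.
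\end{align*}
Conversely, if {\rm(\ref{main})} holds for such a curve, then ${\cal L}=0$.
\end{corollary}

\begin{proof}
By (\ref{pos}), the directions $t_{\alpha,1}$ and $t_{\alpha,2}$ are null vectors. So $(*)$ holds with $f_\alpha=\pm z+O(1)$ and $\tilde f_\alpha=\pm z^2+O(1)$.

Consider the component containing $\infty_\alpha^\pm$. The polar divisor of $f_\alpha$ is $\infty_\alpha^++\infty_\alpha^-$. For a suitable constant $\lambda$, that of $\tilde f_\alpha-f_\alpha^2+\lambda f_\alpha$ is $2\infty_\alpha^-$. A curve of genus at least two has at most one pencil of degree two, and these divisors cannot belong to the same pencil. Hence the genus is at most one.

If $\omega$ is an odd holomorphic differential, the residue theorem for $f_\alpha\omega$ shows that $\omega$ vanishes at $\infty_\alpha^+$. In genus at most one this forces $\omega=0$. Thus ${\cal L}=0$, and in genus one $\iota$ is a shift by a half-period. The stated functions have the defining properties of $G$. The converse follows from the formula for the rank.
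\end{proof}

Suppose that (\ref{ansatz}) holds at all charges with even sum, with $F(\cdot\,;\hbar)$ converging uniformly in $B$ to a smooth $F$. Then $\Phi=\re F$ is a weak limit, and Corollary \ref{c1} applies. For a connected elliptic curve it gives equality of the moduli of the two sides of (\ref{ell}). Both sides are holomorphic in $a$ and $b$, so we recover (\ref{ell}) up to a phase independent of $a,b$, which $|\tau|$ cannot detect. The rational curve gives the $\tanh$ degeneration of \cite{SZ26}.

Theorem \ref{th1} also determines how the curve moves. For $x\in X_0$ put $\omega_x=2\p_zS_x\,dz$. This is the odd meromorphic differential on $\CC$ with purely imaginary periods and singular parts $\pm d(t_{\alpha,0}\log z+\xi(\t_\alpha,z))$.

\begin{corollary}
If a weak limit $\Phi$ is of class $C^3$ and its Levi form has finite rank everywhere, then on $B\cap X_0$ the curves obey the Whitham equations
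$$
\p_{x'}\omega_x=\p_x\omega_{x'},\qquad x,x'\in X_0,
$$
where the derivatives along $x$ and $x'$ are taken at fixed $z$.
\end{corollary}

\begin{proof}
By (\ref{S}), $\p_{x'}S_x=\mp\p_{x'}\p_x\hat\nabla_\alpha(z)\Phi$, which is symmetric in $x$ and $x'$.
\end{proof}

These equations have the form found by averaging in \cite{FFM,K88}. Here they follow without assuming that the solution is a modulated theta-function.

\section{Concluding remarks}

The elliptic equation of the dispersionless multicomponent DKP hierarchy belongs to a family of equations indexed by curves with an involution. The curve is determined by the Hessian of the limit of $\hbar^2\log|\tau|$, and the dimension of its Prym variety is the rank of the Levi form.

Several questions are not answered here. We do not describe limits whose Levi form has infinite rank; by Theorem \ref{th1}, no compact curve describes them through (\ref{main}). The argument needs complex times and says nothing about limits known only for real ones. Theorem \ref{th2} realizes every curve by a quadratic $\Phi$, but we have not proved that every solution of the Whitham equations comes from a weak limit.

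\section*{Appendix A: proof of the global bound}
\addcontentsline{toc}{section}{Appendix A: proof of the global bound}

We prove Lemma \ref{l2}. We know that $\tau(0)=1$ and that $|\tau(y)|\le e^{K_0/\hbar^2}$ for $|y|_r\le\delta/\hbar$. By (\ref{wick}), $|g\rangle=\sum_m|g_m\rangle$, where $|g_m\rangle=\Omega^m|{\bf 0}\rangle/m!$ is the part with $2m$ particles.

Consider the matrix element between $\langle{\bf 0}|$ and $|g\rangle$ of a product of $2m$ fields, with components $\gamma_i$ and arguments $z_i$. Place all the $\psi$ to the left of all the $\psi^*$. Put $s_i=1$ for $\psi$ and $s_i=-1$ for $\psi^*$. By (\ref{bos}), the matrix element equals
$$
\pm\prod_iz_i^{m_i}\prod_{i<j,\ \gamma_i=\gamma_j}\Bigl(1-\frac{z_j}{z_i}\Bigr)^{s_is_j}\tau\Bigl(-\sum_is_iv_{\gamma_i}(z_i)\Bigr),\qquad |m_i|\le2m .
$$
Take $|z_i|=4r$ for the fields $\psi$ and $|z_i|=2r$ for the fields $\psi^*$. The prefactor is then at most $e^{K_1m^2}$. The argument of $\tau$ lies in the ball $|y|_r\le\delta/\hbar$ if $m\le m_0=\lfloor\delta_1/\hbar\rfloor$. Here $K_1$ and $\delta_1>0$ do not depend on $\hbar$.

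The coefficients of $|g_m\rangle$ in the fermionic basis are Laurent coefficients of these matrix elements. A basis vector with $2m$ particles of $2N$ kinds has $L_0$-eigenvalue $l\ge m^2/N$. By Cauchy's estimate, its coefficient is at most $e^{K_0/\hbar^2}\lambda^l$, where $\lambda$ depends only on $r$ and $N$. For $R_0\ge2\lambda$ and $m\le m_0$ we obtain
$$
e_m:=\|g_m\|_{R_0}^2\le e^{2K_0/\hbar^2}(2\lambda/R_0)^{2m^2/N}\Tr4^{-L_0}.
$$
The trace is finite. Choose $R_0\ge r$ so that $\delta_1^2\log(R_0/2\lambda)>NK_0$. Then $e_{m_0}\le2^{-m_0}$ for small $\hbar$.

Since $e_1<\infty$, the skew form $\Omega$ is Hilbert-Schmidt for the norm $\|\cdot\|_{R_0}$. It has a normal form $\Omega=\sum_j\mu_jb_{2j-1}b_{2j}$, with orthonormal creation operators $b_i$ and $\mu_j\ge0$. Thus $e_m$ is the $m$-th elementary symmetric function of the numbers $\mu_j^2$. By Newton's inequalities and $e_0=1$, the sequence $e_m^{1/m}$ is non-increasing. Hence $e_m\le2^{-m}$ for all $m\ge m_0$, and
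$$
\|g\|_{R_0}^2=\sum_me_m\le(m_0+1)e^{2K_0/\hbar^2}\Tr4^{-L_0}+1 .
$$
This proves the lemma.

\section*{Appendix B: the Legendre transform}
\addcontentsline{toc}{section}{Appendix B: the Legendre transform}

We prove Lemma \ref{l3}. Take $R>2R_0$ so large that $|x|_{R/2}^2\ge4A|x|_{R_0}^2$ for all $x$. Properties (A) and (C) imply $\frac12q(x,x)\le A|x|_{R_0}^2$. Let $\langle\,,\rangle_R$ be the real scalar product of the norm $|\cdot|_R$.

For $h\in{\cal R}$ we have $h_{\alpha,-k}=R^{2k}\bar h_{\alpha,k}$. By (\ref{sup}) and (\ref{act}), for fixed $\rho<R$,
$$
M_{\e,R}\le\e^2\Psi(h/\e)\le M_{\e,\rho}+O(\e^2),
$$
where
$$
M_{\e,\rho}=\sup_x\Bigl[\Phi^\e(x)+{\bf h}_0\cdot\t_0+\langle h_+,x-\tfrac12h_+\rangle_R-\tfrac12|x-h_+|_\rho^2\Bigr].
$$
Let $M_\rho$ be the same supremum with $\frac12q(x,x)$ in place of $\Phi^\e(x)$ and with $\t_0\in\mathbb R^N$.

Since $h$ is analytic, the form $\langle h_+,\cdot\rangle_R$ is bounded in the norm $|\cdot|_{\rho_1}$ for some $\rho_1\in(R/2,R)$. For $\rho_1\le\rho\le R$, the expressions under both suprema are at most $K_h(1+|x|_\rho)-\frac14|x|_\rho^2$. So only a bounded set of $x$ matters, and (B) and (C) give $M_{\e,\rho}\to M_\rho$.

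As $\rho$ increases to $R$, the maximizers for $M_\rho$ have bounded norm $|\cdot|_\rho$. A subsequence therefore converges in the norm $|\cdot|_{\rho_1}$, and Fatou's lemma gives $\limsup M_\rho\le M_R$. Consequently $\e^2\Psi(h/\e)\to M_R=:\frac12V(h,h)$, where
$$
\tfrac12V(h,h)=\max_x\Bigl[\tfrac12q(x,x)-\tfrac12|x|_R^2+{\bf h}_0\cdot\t_0+2\langle h_+,x\rangle_R\Bigr]-|h_+|_R^2 .
$$
This is a quadratic form in $h$, because the expression in brackets is a strictly concave quadratic function of $x$.

To prove (\ref{V}), write $q(x,v_\alpha(z))=p_{\alpha,0}+\re\sum_{k\ge1}p_{\alpha,k}z^{-k}$. Then
$$
q(x,x')={\bf p}_0\cdot\t_0'+\re\sum_\alpha\sum_{k\ge1}kp_{\alpha,k}t'_{\alpha,k}.
$$
The point $x$ is the maximizer if and only if
$$
h_{\alpha,0}=t_{\alpha,0}\log R-p_{\alpha,0},\qquad 2h_{\alpha,k}=t_{\alpha,k}-R^{-2k}\bar p_{\alpha,k}.
$$
These equations say that $h=S_x|_\Gamma$. Differentiating the maximum with respect to $h$ gives
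$$
V(h,h')={\bf h}'_0\cdot\t_0+2\langle h'_+,x-h_+\rangle_R
={\bf h}'_0\cdot\t_0+\re\sum_\alpha\sum_{k\ge1}k\bar h'_{\alpha,k}\bigl(R^{2k}t_{\alpha,k}+\bar p_{\alpha,k}\bigr).
$$
On the circle of the sheet $(\alpha,+)$,
$$
\p_\nu S_x=t_{\alpha,0}+\re\sum_{k\ge1}k(t_{\alpha,k}+R^{-2k}\bar p_{\alpha,k})z^k .
$$
The sheets $(\alpha,\pm)$ contribute equally to the integral in (\ref{V}), so that formula follows from Parseval's identity.

\section*{Appendix C: realization of admissible curves}
\addcontentsline{toc}{section}{Appendix C: realization of admissible curves}

We prove Theorem \ref{th2}. The tau-function comes from Krichever's construction in the Grassmannian form \cite{SW}; for $N=1$ compare the Prym solutions of \cite{ASM}.

\emph{The quadratic form.} Choose $r>2$ so that the disks $|z|\ge r/2$ are disjoint coordinate disks on $\CC$. By (\ref{prime}), the function $G(P_\alpha(a),P_\beta(b))-\delta_{\alpha\beta}\log|a^{-1}-b^{-1}|$ is symmetric, continuous and harmonic in each variable on the product of these disks. Its expansion defines a bounded symmetric form $q$ on $X$ such that $\Phi=\frac12q(x,x)$ satisfies (\ref{main}).

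Fix $R\in(r/2,r)$ and define $\Gamma$ and $\Sigma$ as before. For $x\in X$ the series (\ref{S}) converges in $r/2<|z|<r$. It continues harmonically to $\Sigma$. For $x\in X_0$ this was shown in the proof of Theorem \ref{th1}, and the general case follows by the maximum principle.

The period map $X\to H^1(\Sigma,\mathbb R)^-$, $x\mapsto[*dS_x]$, is continuous. It is also onto. Indeed, every class comes from an odd harmonic function on $\CC^\circ$, and such a function equals $S_x$, with $x$ read off from its singular parts. Hence some finite-dimensional subspace $X'\subset X_0$ already maps onto. Let $\Lambda\subset X$ be the closed subgroup on which all periods lie in $4\pi\mathbb Z$. Then $\t_0\in2\mathbb Z^N$ on $\Lambda$, and $X=\Lambda+B'$ for a bounded set $B'\subset X'$.

\emph{The tau-function.} The open surface $\CC^\circ/\iota$ carries a nowhere vanishing holomorphic 1-form \cite{For}. Its pull-back $\eta$ has simple zeros at the fixed points of $\iota$, whose number is even, and no other zeros. Put $w=\eta/dz$ on the sheets $(\alpha,+)$ and $w=1$ on the sheets $(\alpha,-)$. Then $w\,\iota^*w\,dz=\eta$.

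Let $W_0=wH^2(\Sigma)$, where $H^2(\Sigma)$ is the Hardy space. By Cauchy's theorem, $W_0$ is isotropic for (\ref{form}). Its orthogonal $W_1$ for this form consists of the functions $w\phi$ such that $\phi\eta$ extends holomorphically to $\Sigma$. In other words, $\phi$ may have simple poles at the fixed points. The quotient $W_1/W_0$ is non-degenerate and has even dimension. So there is a subspace $W$ between $W_0$ and $W_1$ that equals its own orthogonal.

Elements of $W$ continue holomorphically to the annuli $r/2<|z|<R$. Hence $\Pi_+^\perp\Pi_W$ is of trace class, and by isotropy so is $\Pi_+\Pi_W^\perp$. Thus $W\in{\rm Gr}$. Such a subspace is the annihilator of a non-zero vector $|g\rangle$ of finite norm, unique up to a factor, and this vector satisfies (\ref{bil}) \cite{PS,KL98}. The same construction at a smaller radius shows that $\|g\|_\rho<\infty$ for some $\rho<R$. Let $\tau$ be the corresponding tau-function.

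\emph{The limit.} For $x\in\Lambda$, the function $\phi_1=\exp\frac12(S_x+iS_x^*)$ is single-valued on $\Sigma$. The product $\phi_1\iota^*\phi_1$ is holomorphic of modulus one, and we make it equal to $1$ by the choice of constants in $S_x^*$. Then $\phi=\phi_1^2$ equals $1$ at the fixed points. It preserves $W_0$ and acts trivially on $W_1/W_0$, so $\phi W=W$.

In the notation of Appendix B, on the sheets $(\alpha,\pm)$ we have
$$
\phi=\Bigl(z^{t_{\alpha,0}}e^{\xi(\t_\alpha,z)}\cdot\exp\Bigl(i\vartheta_\alpha-\sum_{k\ge0}p_{\alpha,k}z^{-k}\Bigr)\Bigr)^{\pm1},\qquad\vartheta_\alpha\in\mathbb R .
$$
By (\ref{bos}), multiplying the annihilator by the first factor corresponds to the shift $\tau(y)\to\tau(y+x)$. By (\ref{act}), the second factor multiplies $\tau(y)$ by a function of modulus $e^{-q(x,y)}$. The annihilator determines $\tau$ up to a constant. Therefore $\mu(y)=\log|\tau(y)|-\frac12q(y,y)$ satisfies
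$$
\mu(y+x)=\mu(y)+\kappa(x),\qquad x\in\Lambda,
$$
with $\kappa(x)$ independent of $y$.

Choose $y^*\in X_0$ with $\tau(y^*)\ne0$. Evaluating at $y^*$ shows that $\kappa$ is additive and continuous. The group $\Lambda$ is the sum of a closed subspace and a lattice in a finite-dimensional complement, so $|\kappa(x)|\le K|x|_r$.

Since $X=\Lambda+B'$, we get $\mu(y)\le K'(1+|y|_r)$. This gives condition (i) for $\Phi=\frac12q(x,x)$ on any ball. For $x\in X_0$, write $x/\hbar=\lambda_\hbar+b_\hbar$ with $\lambda_\hbar\in\Lambda$ and $b_\hbar\in B'$. The points $x_\hbar=\hbar(\lambda_\hbar+y^*)$ lie in $X_0$ and tend to $x$ in all the norms $|\cdot|_R$. Moreover, $\hbar^2\mu(x_\hbar/\hbar)=O(\hbar)$. This gives condition (ii) and completes the proof.

\end{document}
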